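# The multiphase Muskat problem with arbitrary viscosities: critical well-posedness in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider any number of immiscible fluids with arbitrary viscosities in a porous medium of any dimension. We prove local well-posedness for all separated graph interfaces that satisfy the Rayleigh–Taylor condition, in the critical spaces $B^{1+d/p}_{p,1}(\mathbb R^d)$, $1<p<\infty$, and in subcritical Besov spaces. Generic data that strictly violate this condition admit no solution. Small data in $B^{1+d/2}_{2,1}$ give global solutions that converge to the flat state. We also answer an invertibility question of Bierler and Matioc.

## 1. Introduction

### 1.1. The problem

Fix $d,n\ge1$, heights $h_1<\dots<h_n$, viscosities $\mu_0,\dots,\mu_n>0$ and densities $\rho_0>\dots>\rho_n$. Put $\gamma_j=\rho_{j-1}-\rho_j$. The graphs
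$$\Gamma_j=\{(x,y)\in\mathbb R^d\times\mathbb R:\ y=h_j+f_j(t,x)\}$$
divide space into $n+1$ layers, numbered from the bottom. Let $\mu,\rho$ equal $\mu_i,\rho_i$ in layer $i$. Let $e$ be the vertical unit vector and $N_j=(-\nabla f_j,1)$. With gravity and permeability normalized to one, the Muskat problem is
$$\mu v+\rho e=-\nabla P,\qquad \operatorname{div}v=0\quad\text{in }\mathcal D'(\mathbb R^{d+1}),\qquad v\in L^p, \tag{1.1}$$
$$\partial_tf_j=\Phi_j(f):=v\cdot N_j|_{\Gamma_j},\qquad f(0)=f_0. \tag{1.2}$$
The distributional form (1.1) includes continuity of the pressure and of the normal velocity across the interfaces.

Throughout, $1<p<\infty$, $1\le q<\infty$, and
$$s>d/p,\qquad\text{or}\qquad s=d/p\ \text{ and }\ q=1 .$$
Set $E_t=B^{s+t}_{p,q}(\mathbb R^d)^n$; we use the same notation for the norms of scalar functions. Elements of $E_1$ are $C^1$ and vanish at infinity. The case $s=d/p$ is critical for the scaling $f\mapsto\lambda^{-1}f(\lambda t,\lambda x)$. Let
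$$\mathcal O=\{f\in E_1:\ h_1+f_1<\dots<h_n+f_n\}.$$

We show in Section 4 that (1.1) determines a unique $v$ for every $f\in\mathcal O$. This field is continuous up to the boundary of each layer and vanishes at infinity. Subscripts $+$ and $-$ denote values above and below an interface. The Rayleigh–Taylor function on $\Gamma_j$ is
$$\sigma_j=\partial_yP_+-\partial_yP_-=\frac{\gamma_j+(\mu_{j-1}-\mu_j)\Phi_j(f)}{1+|\nabla f_j|^2}.$$
It tends to $\gamma_j$ at infinity. Define
$$\mathcal V=\{f\in\mathcal O:\ \sigma_j>0\text{ on }\mathbb R^d\text{ for all }j\}.$$

### 1.2. Previous results

**Several interfaces.** For equal viscosities, local well-posedness is due to Córdoba–Gancedo [CG] and Bierler–Matioc [BM1]. Castro–Zou [CZ] obtained lifespans uniform in the width of the middle layer. Wang [W] proved small-data decay estimates for $d=1$, any number of layers and equal viscosities.

For unequal viscosities, the best result I know is [BM, Theorem 1.1]. It treats $d=1$, $n=2$ and $E_1=H^r$ with $3/2<r<2$. Besides the Rayleigh–Taylor condition, it requires the data to lie in a set $\mathcal U_r$ where a certain boundary integral operator is invertible. The equality $\mathcal U_r=\mathcal O$ is proved there for monotonically ordered viscosities. For other orderings, invertibility is proved only for data small in $W^{1,\infty}$, and [BM, Remark 2.2] leaves open whether this smallness can be dropped.

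**One interface with a viscosity jump.** Subcritical well-posedness is proved in [NP, AM, MP]. Global solutions under smallness conditions in critical spaces are constructed in [GGPS, N]. Abels, Matioc and Walker [AMW] recently treated large data in $B^{1+1/p}_{p,1}(\mathbb R)$, with uniqueness under an additional weighted Hölder condition in time.

For one interface and equal viscosities, non-Lipschitz critical data are also allowed [AN]. We do not address such data. Earlier results on ill-posedness and forced regularity in unstable regimes include [GGPS, Sh].

### 1.3. New results

**Theorem 1 (well-posedness).** For every $f_0\in\mathcal V$, problem (1.1)–(1.2) has a unique maximal solution
$$f\in C([0,T^+);\mathcal V)\cap C^1([0,T^+);E_0).$$
Moreover:

* (a) For $T<T^+(f_0)$, the solution map is real analytic from a neighbourhood of $f_0$ into $C([0,T];E_1)$.
* (b) The solution is real analytic on $(0,T^+)\times\mathbb R^d$ and belongs to $C^\infty((0,T^+);E_m)$ for every $m$.
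* (c) $T^+$ equals the lifespan in the critical space $B^{1+d/p}_{p,1}$. If $T^+<\infty$, then $f(t)$ leaves every compact subset of $\mathcal V$.

Compared with [BM], this removes the invertibility hypothesis, reaches critical regularity, and allows all $d$, $n$ and $p$. Even for $d=n=1$ it strengthens [AMW]: uniqueness needs no extra time regularity, and solutions are analytic.

**Theorem 2 (necessity of the sign condition).** There is $\kappa=\kappa(d,p)>0$ with the following property. Suppose that $f\in C([0,T];\mathcal O)\cap C^1([0,T];E_0)$ is a solution with $T>0$, and that $\sigma_j(x_0)<0$ at time zero. Then $f_{0,j}$ belongs to $B^{s+1+\kappa}_{p,q}$ near $x_0$.

Consequently, in the open set of data for which some $\sigma_j$ takes a negative value, the data admitting a solution form a meagre set.

We make no claim about the borderline case $\min_j\inf\sigma_j=0$.

**Theorem 3 (global stability).** Let $p=2$. There is $\varepsilon>0$ such that every $f_0\in E_1$ with $\|f_0\|_{B^{1+d/2}_{2,1}}\le\varepsilon$ has a global solution. It satisfies
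$$\sup_{t\ge0}\|f(t)\|_{B^{1+d/2}_{2,1}}\le C\|f_0\|_{B^{1+d/2}_{2,1}},\qquad \lim_{t\to\infty}\|f(t)\|_{H^m}=0\quad\text{for every }m.$$
If also $f_0\in L^1$, then $\|f(t)\|_2\le C(f_0)(1+t)^{-d/4}$.

**Theorem 4 (the question in [BM]).** In the setting of [BM], $\mathcal U_r=\mathcal O$ for all positive viscosities.

The main step is to solve (1.1) at critical regularity, in flattened coordinates, by a Fredholm argument. Injectivity comes from the energy, so the ordering of the viscosities plays no role. Parabolicity then follows by freezing coefficients in the bulk problem.

The overall scheme of localization followed by Lunardi's theory is that of [AM, BM]. Approximating critical coefficients by smooth ones is also a key device in [AMW]. We use Angenent's parameter trick [An] and Schonbek's Fourier splitting [Sc].

## 2. Function spaces

Write $F=(F^x,F^y)$ for a vector field on $\mathbb R^{d+1}$. The planes $y=h_j$ cut $\mathbb R^{d+1}$ into slabs $S_0,\dots,S_n$, two of which are half-spaces. Let $\mathcal W^m$ and $X^t$, $t>0$, consist of the functions whose restrictions to every slab lie in $W^{m,p}$ and $B^t_{p,q}$, respectively. Put
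$$a=s+1/p,\qquad X=X^a,\qquad Y=\{\phi\in X^{a+1}:\phi\text{ is continuous}\},$$
$$\mathcal M=X\oplus\{\text{slabwise constant functions}\}.$$
Fix $\delta$ with $1/p<\delta<\min\{1,(d+1)/p\}$. In particular $\delta<a$.

The following facts are standard [T, RS]. They transfer to slabs by Stein's extension operator [St].

**(F1)** For $k\ne m$, $(\mathcal W^k,\mathcal W^m)_{\theta,q}=X^{(1-\theta)k+\theta m}$. The space $(L^p,X)_{\theta,r}$ is the slabwise $B^{\theta a}_{p,r}$.

**(F2)** $X$ and $\mathcal M$ are Banach algebras. Elements of $X$ are continuous on each closed slab and vanish at infinity. Slabwise smooth, compactly supported functions are dense in $X$. If $b\in\mathcal M$ and $\inf b>0$, then $1/b\in\mathcal M$.

**(F3)** For $t>0$, the one-sided traces on $y=h_j$ map $X^{t+1/p}$ boundedly to $B^t_{p,q}(\mathbb R^d)$. There is a linear operator $\mathcal E$ with $\mathcal Eg(\cdot,h_j)=g_j$ for all $j$, bounded from $B^t_{p,q}(\mathbb R^d)^n$ to $B^{t+1/p}_{p,q}(\mathbb R^{d+1})$ for all $t>0$ and all $q$. In particular,
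$$\|\nabla\mathcal Eg\|_{X^{a-\delta}}+\|\mathcal Eg\|_X\le C\|g\|_{E_{1-\delta}}. \tag{2.1}$$

The *trace* of $\phi\in Y$ means $(\phi(\cdot,h_j))_j\in E_1$. We write $C_b^\infty$ for the smooth functions that are bounded together with all their derivatives.

**Lemma 2.1.** There is $C_0$ such that, for $b\in\mathcal M$, $\chi\in C_b^\infty$ and $\varepsilon>0$,
$$\|\chi bF\|_X\le(C_0\|\chi b\|_\infty+\varepsilon)\|F\|_X+C_{b,\chi,\varepsilon}\|F\|_p .$$

*Proof.* By density and the algebra property, we may replace $b$ by a slabwise $C_b^\infty$ function, at the cost of the term $\varepsilon\|F\|_X$. Extend $\chi b$ and $F$ from each slab by Stein's operator, which is bounded on every $W^{m,r}$, $m\ge0$, $1\le r\le\infty$. Then apply the standard product estimate
$$\|uF\|_{B^a_{p,q}}\le C\|u\|_\infty\|F\|_{B^a_{p,q}}+C\|u\|_{B^a_{\infty,q}}\|F\|_p .\qquad\square$$

Call a symmetric matrix $K$ with entries in $\mathcal M$ *elliptic* if $K\ge cI$ for some $c>0$.

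**Lemma 2.2.** Let $K$ be elliptic and slabwise constant, and let $c\in\{0,1\}$. Suppose that $\mathcal S$ is bounded on $L^p$, commutes with horizontal translations, and that $W=\mathcal SF$ satisfies
$$\operatorname{div}W=c\operatorname{div}F,\qquad\operatorname{curl}(KW)=\operatorname{curl}F.$$
Then $\mathcal S$ is bounded on every $\mathcal W^m$ and every $X^t$.

*Proof.* Horizontal derivatives of $W$ are bounded by difference quotients. In each slab, the equations express $\partial_yW^y$ and $\partial_y(KW)^x$ through horizontal derivatives of $W$ and first derivatives of $F$. The linear map $W\mapsto((KW)^x,W^y)$ is invertible because $K$ is positive definite. Induction on the number of vertical derivatives gives the bound on $\mathcal W^m$. Now use (F1). $\square$

Let $\mathbb P$ be the Leray projection on $L^r(\mathbb R^{d+1})$, $1<r<\infty$. Its range consists of the solenoidal fields and its kernel of the gradients. By Lemma 2.2 it is bounded on $\mathcal W^m$ and $X^t$.

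**Lemma 2.3.** For $\chi\in C_b^\infty(\mathbb R^{d+1})$, the commutator $[\mathbb P,\chi]$ is bounded from $X^{a-\delta}$ to $X$.

*Proof.* The low-frequency part of $\mathbb P$ maps $L^p$ to $W^{1,p}$. The rest is a pseudodifferential operator of order zero, whose commutator with $\chi$ has order $-1$. Thus $[\mathbb P,\chi]$ maps $L^p$ to $\mathcal W^1$. It is also bounded on $\mathcal W^m$. By (F1) it maps $X^{\theta m}$ to $X^{\theta m+1-\theta}$. Take $\theta m=a-\delta$, with $m$ so large that $1-\theta\ge\delta$. $\square$

## 3. The transmission problem

For elliptic $K$, put $T_K=1+\mathbb P(K-I)$. The equation $T_KW=F$ says that $W-F$ is solenoidal and $KW-F$ is a gradient.

**Proposition 3.1.** $T_K$ is invertible on $L^p$ and on $X$.

*Proof.* **Step 1: slabwise constant $K$.** Set $A=K^{-1}$ and $W=A(F+\nabla u)$. The equation becomes
$$\operatorname{div}(A\nabla u)=\operatorname{div}G,\qquad G=F-AF. \tag{3.1}$$
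We use the following theorem of Dong and Kim [DK, Theorem 2.2].

> Let $A=A(y)$ be bounded, measurable and uniformly elliptic. For $1<r<\infty$, $\lambda>0$ and $G\in L^r$, the equation $\operatorname{div}(A\nabla u_\lambda)-\lambda u_\lambda=\operatorname{div}G$ has a unique solution in $W^{1,r}$. It satisfies $\|\nabla u_\lambda\|_r+\sqrt\lambda\|u_\lambda\|_r\le C\|G\|_r$, with $C$ independent of $\lambda$.

A weak limit of $\nabla u_\lambda$ as $\lambda\to0$ solves (3.1).

For uniqueness, suppose that $\nabla u\in L^r$ and $A\nabla u$ is solenoidal. Given $G\in L^{r'}$, solve $\operatorname{div}(A\nabla w)=\operatorname{div}G$ with $\nabla w\in L^{r'}$. Then $\int G\cdot\nabla u=\int A\nabla w\cdot\nabla u=0$, so $\nabla u=0$. Hence $T_K$ is invertible on every $L^r$, and on $X$ by Lemma 2.2.

It is also invertible on $L^2\cap L^r$ for $r\ge2$. Indeed, for $G$ in this space, let $w$ be the difference of the $W^{1,2}$ and $W^{1,r}$ solutions $u_\lambda$. Testing its equation with $w\exp(-\epsilon|(x,y)|)$, where $\epsilon\ll\sqrt\lambda$, gives $w=0$. The weak limit therefore lies in both spaces.

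**Step 2: injectivity on $L^r$, $r\ge2$, for general $K$.** Let $K_\infty$ be the slabwise constant part of $K$. It is elliptic. Write $K=K'+K''$, where $K''$ equals $K-K_\infty$ on a large ball and zero elsewhere. Then $\|K'-K_\infty\|_\infty$ is small. By Step 1 and a Neumann series, $T_{K'}$ is invertible on $L^r$ and on $L^2\cap L^r$.

If $W\in L^r$ and $T_KW=0$, then $T_{K'}W=-\mathbb PK''W\in L^2\cap L^r$. Hence $W\in L^2$. Since $W$ is solenoidal and $KW$ is a gradient, $\int KW\cdot W=0$. Thus $W=0$.

**Step 3: localization.** Let $z_0\in\mathbb R^{d+1}\cup\{\infty\}$. There is a slabwise constant elliptic $K_0$ such that $K-K_0\to0$ at $z_0$. Choose $\tilde\chi\in C_b^\infty$, equal to one near $z_0$, with $\|\tilde\chi(K-K_0)\|_\infty$ small. If $\chi\tilde\chi=\chi$, then
$$T_{K_0}(\chi W)=\chi T_KW+[\mathbb P,\chi](K-I)W-\mathbb P\tilde\chi(K-K_0)\chi W. \tag{3.2}$$
After applying $T_{K_0}^{-1}$, the last term can be absorbed in $L^r$. By Lemma 2.1, it can be absorbed in $X$ up to an error $C\|W\|_p$.

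By compactness of $\mathbb R^{d+1}\cup\{\infty\}$, there is a finite partition of unity by such functions $\chi_\nu\in\mathbb R+C_c^\infty$. Summing gives
$$\|W\|_r\le C\|T_KW\|_r+C\sum_\nu\|[\mathbb P,\chi_\nu](K-I)W\|_r .$$
These commutators are compact on $L^r$ [U]. Together with Step 2, the usual compactness argument gives $\|W\|_r\le C\|T_KW\|_r$ for $r\ge2$.

This holds for each matrix $(1-\tau)I+\tau K$, $0\le\tau\le1$. The constant is locally uniform in $\tau$, hence uniform. The method of continuity shows that $T_K$ is invertible on $L^r$ for $r\ge2$.

For $r<2$, the adjoint of $T_K$ is $1+(K-I)\mathbb P$ on $L^{r'}$. It is invertible because $1+\mathbb P(K-I)$ is.

Finally, (3.2) in $X$ and Lemma 2.3 give
$$\|W\|_X\le C\|T_KW\|_X+C\|W\|_{X^{a-\delta}}.$$
By interpolation, the last norm can be replaced by $\|W\|_p\le C\|T_KW\|_p$. The method of continuity now applies in $X$. $\square$

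Define $\mathcal R_K=-T_K^{-1}\mathbb P$. Then

> $W=\mathcal R_KG$ is the unique solenoidal $L^p$ field for which $KW+G$ is a gradient.

The operator $\mathcal R_K$ depends analytically on $K$ in $\mathcal L(L^p)\cap\mathcal L(X)$. It is therefore also bounded on the interpolation spaces. Direct calculation gives
$$[\chi,\mathcal R_K]G=T_K^{-1}[\mathbb P,\chi]\big((K-I)\mathcal R_KG+G\big).$$
Hence, for $\chi\in C_b^\infty$ and locally uniformly in $K$,
$$\|[\chi,\mathcal R_K]G\|_X\le C_\chi\|G\|_{X^{a-\delta}}. \tag{3.3}$$

## 4. The evolution operator and its linearization

### 4.1. Flattening

Call $\eta\in Y$ *admissible* if $\inf(1+\partial_y\eta)>0$. Every $f\in\mathcal O$ is the trace of an admissible function.

To see this, take $f^*\in C_c^\infty$ close to $f$ in $E_1$. Define $\eta^*$ in the inner slabs by linear interpolation in $y$ between the $f_j^*$. In the outer slabs, multiply $f_1^*$ and $f_n^*$ by slowly varying cutoffs in $y$. Then $1+\partial_y\eta^*\ge c>0$, uniformly for $f^*$ near $f$. So $\eta=\eta^*+\mathcal E(f-f^*)$ is admissible once $f^*$ is close enough. For $\tilde f$ near $f$ we use the extension $\eta+\mathcal E(\tilde f-f)$.

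The map $\Psi(x,y)=(x,y+\eta(x,y))$ is bi-Lipschitz and sends slabs to fluid layers. In flattened coordinates, $\mu$ and $\rho$ are slabwise constant. Put
$$J=D\Psi,\qquad K=\frac{\mu J^TJ}{\det J},\qquad V=v\circ\Psi,$$
$$W=(\det J)J^{-1}V=\big((1+\partial_y\eta)V^x,\ V^y-\nabla_x\eta\cdot V^x\big). \tag{4.1}$$
By (F2), $K$ is elliptic and depends analytically on $\eta$. Also,
$$KW=\mu J^TV=\mu(V+V^y\nabla\eta). \tag{4.2}$$

By the Piola identity, $v$ is solenoidal exactly when $W$ is. Darcy's law becomes $KW+\rho\nabla\eta+\rho e=-\nabla(P\circ\Psi)$, and $\rho e$ is now a gradient. Thus (1.1) is equivalent to
$$W=\mathcal R_K(\rho\nabla\eta).$$
This proves existence and uniqueness of $v$, and shows that $V\in X$.

For $Z\in X$, let $\operatorname{Tr}_jZ$ be the trace of $Z^y$ on $y=h_j$ from below. For solenoidal $Z$ it equals the trace from above. By (4.1),
$$\Phi(f)=\operatorname{Tr}\mathcal R_K(\rho\nabla\eta). \tag{4.3}$$
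Hence $\Phi:\mathcal O\to E_0$ is real analytic, and $\mathcal V$ is an open set containing $0$. By its definition in (1.2), $\Phi$ commutes with horizontal translations.

Formula (4.3) holds for every admissible $\eta$ with trace $f$. We may therefore differentiate it in any direction $\phi\in Y$. If $\phi$ has trace $g$, we obtain
$$\Phi'(f)g=\operatorname{Tr}\mathcal H\nabla\phi,\qquad\mathcal H=\mathcal R_KM. \tag{4.4}$$
Here $Mw=\rho w+\dot K[w]W$, where $\dot K[w]$ is the derivative of $K$ with respect to $\nabla\eta$ in the direction $w$. Differentiating the algebraic identities (4.1) and (4.2) with $V$ fixed gives
$$Mw=(\rho+\mu V^y)w+K(-w^yV^x,\ V^x\cdot w^x). \tag{4.5}$$
The entries of $M$ lie in $\mathcal M$.

### 4.2. Frozen coefficients

Fix $j$ and $x_0\in\mathbb R^d\cup\{\infty\}$. Replace $J,V,\mu,\rho$ by their one-sided limits at $(x_0,h_j)$, extended as constants to the half-spaces $\pm(y-h_j)>0$. At $x_0=\infty$ these limits include $J=I$ and $V=0$. Denote the resulting objects by $K_0$, $M_0$ and $\mathcal H_0=\mathcal R_{K_0}M_0$.

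Let $b=\nabla f_j(x_0)$, and let $\Lambda_b$ be the Fourier multiplier with symbol
$$\lambda_b(\xi)=\big((1+|b|^2)|\xi|^2-(b\cdot\xi)^2\big)^{1/2}\ge|\xi|.$$

**Lemma 4.1.** If $\phi\in Y$ has trace $g$, then $\operatorname{Tr}_j\mathcal H_0\nabla\phi=L_{j,x_0}g_j$, where
$$L_{j,x_0}=-\frac{\sigma_j(x_0)\Lambda_b+(\mu_-V^x_-+\mu_+V_+^x)\cdot\nabla}{\mu_-+\mu_+}.$$

*Proof.* Let $Z=\mathcal H_0\nabla\phi$, so that $K_0Z+M_0\nabla\phi=-\nabla u$. In each half-space put
$$Q=u+(\rho+\mu V^y)\phi,\qquad U=Z+(-\partial_y\phi\,V^x,\ V^x\cdot\nabla_x\phi).$$
There, $\operatorname{div}U=0$, and $K_0U=-\nabla Q$ by (4.5). On $y=h_j$,
$$Q_--Q_+=\sigma_j(x_0)g_j,\qquad U^y_\pm=\operatorname{Tr}_jZ+V_\pm^x\cdot\nabla g_j. \tag{4.6}$$

Apply the affine changes of variables with Jacobians $J_\pm$. They turn $Q$ into a harmonic function on each side of the plane $y=b\cdot x$. On this plane, $-\mu U^y$ becomes its derivative in the direction $(-b,1)$. Its gradient is bounded and continuous up to the plane, with boundary values in $L^p$, so it is the Poisson integral of those values.

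The decaying harmonic modes above and below the plane are
$$\exp\Big(ix\cdot\xi+\frac{ib\cdot\xi\mp\lambda_b(\xi)}{1+|b|^2}(y-b\cdot x)\Big).$$
The derivative in the direction $(-b,1)$ multiplies them by $\mp\lambda_b$. Hence $\mu_\pm U^y_\pm=\pm\Lambda_bQ_\pm$, where $\Lambda_bQ_\pm$ is read as a multiplier of order zero applied to $\nabla_xQ_\pm$. Add these two identities and insert (4.6). $\square$

**Lemma 4.2.** Let $f\in\mathcal O$, $1\le j\le n$, $x_0\in\mathbb R^d\cup\{\infty\}$ and $\varepsilon>0$. There are neighbourhoods $U$ of $x_0$ and $\mathcal N\subset\mathcal O$ of $f$ such that
$$\|\psi(\Phi'(\tilde f)g)_j-L_{j,x_0}(\psi g_j)\|_{E_0}\le\varepsilon\|\psi g_j\|_{E_1}+C_\psi\|g\|_{E_{1-\delta}} \tag{4.7}$$
for all $\psi\in C_b^\infty(\mathbb R^d)$ supported in $U$, all $\tilde f\in\mathcal N$ and all $g\in E_1$.

*Proof.* For $\chi\in C_b^\infty(\mathbb R^{d+1})$,
$$\chi\mathcal H\nabla\phi-\mathcal H\nabla(\chi\phi)=[\chi,\mathcal R_K]M\nabla\phi-\mathcal H(\phi\nabla\chi).$$
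By (2.1) and (3.3),
$$\|\chi\mathcal H\nabla\mathcal Eg-\mathcal H\nabla(\chi\mathcal Eg)\|_X\le C_\chi\|g\|_{E_{1-\delta}}. \tag{4.8}$$
This holds uniformly for the operators $\mathcal H$ associated with $\tilde f$ near $f$. It also holds with $\mathcal H$ replaced by $\mathcal H_0$ or by the identity.

Let $g^\psi\in E_1$ have $j$-th component $\psi g_j$ and all other components zero. First take $\chi=\psi(x)\zeta(y)$, where $\zeta\in C_c^\infty$ equals one at $h_j$ and zero at the other heights. Then $\chi\mathcal Eg$ has trace $g^\psi$. So (4.4) and (4.8) give
$$\|\psi(\Phi'(\tilde f)g)_j-(\Phi'(\tilde f)g^\psi)_j\|_{E_0}\le C_\psi\|g\|_{E_{1-\delta}}. \tag{4.9}$$

Next, given $\varepsilon'>0$, choose $U$ and a new $\chi\in C_b^\infty$ such that $\chi=1$ on $U\times\{h_j\}$ and
$$\|\chi(K-K_0)\|_\infty+\|\chi(M-M_0)\|_\infty\le\varepsilon'.$$
The function $\chi\mathcal Eg^\psi$ also has trace $g^\psi$. The characterization of $\mathcal R_K$ gives the identity
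$$\mathcal H-\mathcal H_0=\mathcal R_K\big[(K-K_0)\mathcal H_0+M-M_0\big].$$
By (4.8), up to an error bounded in $X$ by $C_\chi\|g^\psi\|_{E_{1-\delta}}$, the field $(\mathcal H-\mathcal H_0)\nabla(\chi\mathcal Eg^\psi)$ equals
$$\mathcal R_K\big[\chi(K-K_0)\mathcal H_0+\chi(M-M_0)\big]\nabla\mathcal Eg^\psi .$$
Lemmas 2.1 and 4.1 therefore yield
$$\|(\Phi'(f)g^\psi)_j-L_{j,x_0}(\psi g_j)\|_{E_0}\le C_1\varepsilon'\|\psi g_j\|_{E_1}+C_\psi\|g\|_{E_{1-\delta}},$$
with $C_1$ independent of $\chi$ and $\varepsilon'$.

Take $C_1\varepsilon'\le\varepsilon/2$, and choose $\mathcal N$ so that $\|\Phi'(\tilde f)-\Phi'(f)\|_{\mathcal L(E_1,E_0)}\le\varepsilon/2$ on it. Combining with (4.9) proves (4.7). $\square$

**Remark 4.3.** Let $\delta-1/p<\hat s<s$. Keeping $f,\tilde f,g\in E_1$, Lemma 4.2 also holds with each norm $E_t$ in (4.7) replaced by $B^{\hat s+t}_{p,p}$.

Indeed, let $\hat X$ be the slabwise $B^{\hat s+1/p}_{p,p}$. By (F1) it is an interpolation space between $L^p$ and $X$. So $\mathcal R_K$ and multiplication by elements of $\mathcal M$ are bounded on $\hat X$, and depend continuously on the coefficients. Since $\hat s>0$ and $\hat s+1/p>\delta$, property (F3), Lemmas 2.1 and 2.3, and (3.3) hold for $\hat X$ with the same proofs. These are the only estimates used above.

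## 5. Proof of Theorem 1

### 5.1. Constant coefficients

Call $L$ *parabolic* if it is a Fourier multiplier with symbol $-\ell(\xi)$, where $\ell$ is smooth away from $0$, homogeneous of degree one, and $\operatorname{Re}\ell\ge c|\xi|$ with $c>0$. For $\operatorname{Re}\lambda\ge1$ we have $|\lambda+\ell(\xi)|\ge c'(|\lambda|+|\xi|)$. By Mikhlin's theorem, $\lambda-L:E_1\to E_0$ is invertible and
$$|\lambda|\|w\|_{E_0}+\|w\|_{E_1}\le C_L\|(\lambda-L)w\|_{E_0}. \tag{5.1}$$

Moreover, if $T\le1$ and $w\in C([0,T];E_1)\cap C^1([0,T];E_0)$ with $w(0)=0$, then
$$\|w\|_{L^q(0,T;E_1)}+\|w(T)\|_{E_{1-1/q}}\le C_L\|\partial_tw-Lw\|_{L^q(0,T;E_0)}. \tag{5.2}$$
To see this, note that the dyadic blocks satisfy
$$\|e^{tL}\Delta_kw\|_p\le Ce^{-ct2^k}\|\Delta_kw\|_p\qquad(0\le t\le1,\ k\ge0).$$
Apply Young's and Hölder's inequalities in time to Duhamel's formula for each block, and sum the weighted $q$-th powers. This proof works for any value of $s$.

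### 5.2. The generator property

Let $f\in\mathcal V$, and complexify the spaces. For $0\le\tau\le1$ put
$$A_\tau=\tau\Phi'(f)-(1-\tau)|D|,\qquad L^\tau_{j,x_0}=\tau L_{j,x_0}-(1-\tau)|D|.$$
Since $\sigma_j(x_0)>0$, including at $x_0=\infty$, the operators $L_{j,x_0}^\tau$ are parabolic, uniformly in $\tau$.

The commutator $[\psi,|D|]$ is bounded on $E_0$, because $|D|-\langle D\rangle$ is bounded and $[\psi,\langle D\rangle]$ has order zero. Hence (4.7) also holds for the pair $A_\tau$, $L^\tau_{j,x_0}$.

For each $(j,x_0)$, apply Lemma 4.2 with $\varepsilon C_L\le1/2$. For each $j$, choose a finite smooth partition of unity on $\mathbb R^d\cup\{\infty\}$ subordinate to the resulting neighbourhoods. Apply (5.1) to every $\psi g_j$, absorb the $\varepsilon$-term, and sum:
$$|\lambda|\|g\|_{E_0}+\|g\|_{E_1}\le C\|(\lambda-A_\tau)g\|_{E_0}+C\|g\|_{E_{1-\delta}}.$$
By interpolation, the last term can be absorbed when $\operatorname{Re}\lambda$ is large. Since $\lambda-A_0$ is invertible, so is $\lambda-A_1$, by the method of continuity. Thus $\Phi'(f)$, with domain $E_1$, generates an analytic semigroup on $E_0$.

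### 5.3. Uniqueness

Let $f,\tilde f$ be solutions with the same datum $f_0\in\mathcal V$. Their difference $g=\tilde f-f$ satisfies
$$\partial_tg=\int_0^1\Phi'(f+\theta g)g\,d\theta. \tag{5.3}$$
Use the partitions of Section 5.2 at $f_0$. For small $T$, all the points $f+\theta g$ lie in the finitely many neighbourhoods $\mathcal N$ involved. Therefore
$$\|(\partial_t-L_{j,x_0})(\psi g_j)\|_{E_0}\le\varepsilon\|\psi g_j\|_{E_1}+C\|g\|_{E_{1-\delta}}. \tag{5.4}$$
Apply (5.2), absorb, sum and interpolate. With constants independent of small $T$,
$$\|g\|_{L^q(0,T;E_1)}\le C\|g\|_{L^q(0,T;E_0)}\le CT\|\partial_tg\|_{L^q(0,T;E_0)}\le C'T\|g\|_{L^q(0,T;E_1)}.$$
So $g=0$ for a short time. A continuation argument gives $g=0$ on the whole common interval of existence.

### 5.4. Existence and analyticity

We use the following theorem on fully nonlinear parabolic equations [L, Theorem 8.1.1 and Section 8.3].

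> Let $E_1\hookrightarrow E_0$ densely. Let $F$ be real analytic near $(\bar u,\bar\nu)\in E_1\times\mathbb R^m$, with values in $E_0$. Suppose that $\partial_uF$ generates an analytic semigroup with domain $E_1$ there. Then there is $T>0$ such that, for $(u_0,\nu)$ near $(\bar u,\bar\nu)$, the problem $u'=F(u,\nu)$, $u(0)=u_0$, has a solution in $C([0,T];E_1)\cap C^1([0,T];E_0)$ that depends analytically on $(u_0,\nu)$.

(The solution is constructed by a contraction in a weighted Hölder space, uniformly in $(u_0,\nu)$. For the holomorphic extension of $F$, the iterates are holomorphic in $(u_0,\nu)$, and so is their limit.)

By Section 5.2, the theorem applies near $(\bar u,1,0)$, for any $\bar u\in\mathcal V$, to
$$F(u,\lambda,\xi)=\lambda\Phi(u)+\xi\cdot\nabla u.$$
Taking $(\lambda,\xi)=(1,0)$ gives local solutions, with an existence time that is uniform near each compact subset of $\mathcal V$. Together with uniqueness, this gives maximal solutions and the second statement in (c). Composing finitely many local solution maps gives (a).

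If $u$ solves the problem with parameters $(\lambda,\xi)$, then $u(t/\lambda,x-t\xi/\lambda)$ solves (1.2) in the uniqueness class. Hence
$$u(t,x)=f(\lambda t,x+t\xi). \tag{5.5}$$
Given $t_0\in(0,T^+)$, apply this with $\bar u=f(t_0)$ and $u_0=f(t_0-\tau)$, for a small $\tau>0$, and evaluate at time $\tau$. It follows that
$$(t,\xi)\mapsto f(t,\cdot+\xi)\in E_1$$
is analytic near $(t_0,0)$. This proves (b).

Finally, $E_1\subset B^{1+d/p}_{p,1}$. The solution in the critical space extends the $E_1$ solution, and by (b) it is smooth with values in $E_1$ at positive times. The two lifespans are therefore equal. $\square$

## 6. Proof of Theorem 2

Since $\sigma_j(x_0)<0$, the operator $-L_{j,x_0}$ associated with $f_0$ is parabolic. Put $\kappa=(\delta-1/p)/2$ and choose $\hat s$ with
$$\max\{\delta-1/p,\ s-\kappa\}<\hat s<s.$$
Write $\hat E_t=B^{\hat s+t}_{p,p}$. Apply Remark 4.3 at $f_0$, with $\varepsilon$ small relative to the constant in (5.2) for $-L_{j,x_0}$ in these spaces. Let $\psi\in C_c^\infty(U)$.

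For small $\xi\in\mathbb R^d$, put $g(t,x)=f(t,x+\xi)-f(t,x)$. By translation invariance, $g$ satisfies (5.3). After decreasing $T$, it satisfies (5.4) in the norms $\hat E_t$, uniformly for small $\xi$.

The function $w=(1-t/T)\psi g_j$ then vanishes at $t=T$ and satisfies
$$\|\partial_tw-L_{j,x_0}w\|_{\hat E_0}\le\varepsilon\|w\|_{\hat E_1}+C\|g\|_{\hat E_{1-\delta}}.$$
Reverse time and apply (5.2) with $q=p$. After absorbing the $\varepsilon$-term,
$$\|\psi g_j(0)\|_{\hat E_{1-1/p}}\le C\sup_{t\le T}\|g(t)\|_{\hat E_{1-\delta}}\le C|\xi|^\delta .$$

For $u=\psi f_{0,j}$, the difference $u(\cdot+\xi)-u$ equals $\psi g_j(0)$ plus a term that is $O(|\xi|)$ in $E_1$. The characterization of Besov spaces by differences now gives
$$u\in B_{p,\infty}^{\hat s+1-1/p+\delta}\subset B^{s+1+\kappa}_{p,q}.$$

For the last assertion, choose countably many nonzero cutoffs $\psi$ such that every open set contains the support of one of them. Each space $\{f\in E_1:\psi f_j\in B^{s+1+\kappa}_{p,q}\}$ is a proper subspace of $E_1$ and is complete in its graph norm. By the open mapping theorem it is meagre. The data in question lie in the union of these subspaces. $\square$

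**Remark.** The sign condition can fail even though the densities are stably ordered. Take $n=2$, $\mu_0\ne\mu_1$ and $0\ne\varphi\in C_c^\infty$.

The first component of $\Phi'(0)(0,\varphi)$ is not identically zero. Otherwise the linearized velocity would vanish in $S_0$ (zero flux), then in $S_1$ (zero Cauchy data), then in $S_2$ (zero flux). The jump condition at $h_2$ would then force $\nabla\varphi=0$.

So for small $\epsilon$ of a suitable sign, $(\mu_0-\mu_1)\Phi_1(0,\epsilon\varphi)$ is negative somewhere. Since $\Gamma_1$ is flat, this function does not depend on $\rho_0$. Thus $\sigma_1$ takes negative values when $\gamma_1>0$ is small.

## 7. Proof of Theorem 3

By Theorem 1(c), we may take $E_1=B^{1+d/2}_{2,1}$. Then $X\subset\mathcal W^1\subset L^\infty_yL^2_x$.

We work in a ball of $\mathcal V$ around $0$, so small that $\eta=\mathcal Ef$ satisfies $\|\nabla\eta\|_\infty\le1/2$ and $\|K-\mu I\|_X\le1$.

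**Energy.** Let $Z\in X$ be solenoidal. It is orthogonal to the gradient $KW+\rho\nabla\eta$. Integrating by parts in each slab gives
$$\sum_j\gamma_j\int f_j\operatorname{Tr}_jZ\,dx=\int\rho\nabla\eta\cdot Z=-\int KW\cdot Z. \tag{7.1}$$
Put
$$\mathcal F=\sum_j\gamma_j\|f_j\|_2^2,\qquad\mathcal D=\int KW\cdot W\simeq\|W\|_2^2.$$
Taking $Z=W$ yields
$$\mathcal F'=-2\mathcal D. \tag{7.2}$$

**Global existence.** Apply Section 5.4 at $\bar u=0$. By (5.5), the map $(f_0,\xi)\mapsto f(T,\cdot+T\xi)$ is analytic near $(0,0)$ and vanishes when $f_0=0$. Cauchy's estimates give $r>0$ such that, for $\|f_0\|_{E_1}\le r$, the solution stays in our ball on $[0,T]$ and
$$\sup_{[0,T]}\|f\|_{E_1}\le C\|f_0\|_{E_1},\qquad\|f(T)\|_{H^m}\le C_m\|f_0\|_{E_1}\quad\text{for all }m. \tag{7.3}$$

Set $x_k=\|f(kT)\|_{E_1}$. As long as $x_0,\dots,x_k\le r$, interpolation, (7.2) and (7.3) give
$$x_{k+1}\le C\|f((k+1)T)\|_2^{1/2}\|f((k+1)T)\|_{H^{d+2}}^{1/2}\le C_*x_0^{1/2}x_k^{1/2},$$
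where we may assume $C_*\ge1$. If $C_*^2x_0\le r$, induction gives $x_k\le C_*^2x_0$ for all $k$. The solution is therefore global and satisfies the stated uniform bound. By (7.3), it is bounded in every $H^m$ for $t\ge T$.

**Low frequencies.** For $0<\beta\le1$, let $\Pi$ be the horizontal Fourier projection onto $|\xi|\le\beta$. Take $Z=\Pi W$ in (7.1). Since $\Pi$ commutes with $\mu$,
$$\frac12\frac d{dt}\sum_j\gamma_j\|\Pi f_j\|_2^2=-\int\mu|\Pi W|^2-\int\Pi\big((K-\mu I)W\big)\cdot\Pi W.$$
By Young's inequality and Bernstein's inequality in $x$, the right side is at most
$$C\|\Pi((K-\mu I)W)\|_2^2\le C\beta^d\|K-\mu I\|^2_{L^\infty_yL^2_x}\|W\|_2^2\le C\beta^d\mathcal D.$$
Integrating and using (7.2), we obtain
$$\|\Pi f(t)\|_2^2\le C\|\Pi f_0\|_2^2+C\beta^d.$$

**High frequencies.** Put $\varphi=(1-\Pi)f_j$, and let $\zeta\in C_c^\infty$ equal one at $h_j$ and zero at the other heights. The field
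$$Z=\big(-\zeta'(y)\nabla\Delta^{-1}\varphi,\ \zeta(y)\varphi\big)\in X$$
is solenoidal, and $\|Z\|_2\le C\beta^{-1}\|\varphi\|_2$. So (7.1) gives $\|\varphi\|_2^2\le C\beta^{-2}\mathcal D$. Altogether,
$$\mathcal F(t)\le C\big(\|\Pi f_0\|_2^2+\beta^d+\beta^{-2}\mathcal D(t)\big). \tag{7.4}$$

**Decay.** By (7.2), $\mathcal F$ is nonincreasing and $\mathcal D(t_k)\to0$ along some sequence $t_k\to\infty$. Let $k\to\infty$ and then $\beta\to0$ in (7.4). This gives $\mathcal F(t)\to0$. Interpolation gives convergence in every $H^m$.

If $f_0\in L^1$, then $\|\Pi f_0\|_2^2\le C\beta^d\|f_0\|_1^2$. So $\mathcal F\le C_2\beta^d+C\beta^{-2}\mathcal D$, where we may take $C_2\ge\mathcal F(0)$. Choosing $\beta^d=\mathcal F/(2C_2)$ gives $\mathcal F'\le-c\mathcal F^{1+2/d}$. Hence $\mathcal F(t)\le C(1+t)^{-d/2}$. $\square$

## 8. Proof of Theorem 4

Let $d=1$, $n=2$ and $E_1=H^r(\mathbb R)^2$ with $3/2<r<2$. In our numbering, the operator studied in [BM] is $1-A_\mu\mathcal A(f)$. Here $A_\mu$ is diagonal with entries $(\mu_j-\mu_{j-1})/(\mu_j+\mu_{j-1})$, and $\mathcal A(f)_{jk}$ has kernel
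$$\frac1\pi\,\frac{(x-x')f_j'(x)-d_{jk}}{(x-x')^2+d_{jk}^2},\qquad d_{jk}=h_j+f_j(x)-h_k-f_k(x').$$
We use three facts from [BM, Section 2].

1. The map $f\mapsto\mathcal A(f)\in\mathcal L(L^2)$ is continuous on $\mathcal O$.
2. The diagonal entries of $1-A_\mu\mathcal A(f)$ are invertible on $L^2$, and $\mathcal U_r$ is defined by invertibility of a Schur complement. Thus $f\in\mathcal U_r$ exactly when $1-A_\mu\mathcal A(f)$ is invertible on $L^2$.
3. For $\omega\in H^{r-1}(\mathbb R)^2$, the vortex-sheet field $v[\omega]$ is solenoidal and is curl-free in each layer. It is continuous up to the boundary of each layer and vanishes at infinity. Its tangential traces are $v[\omega]_\pm\cdot(1,f_j')=(\mathcal A(f)\omega)_j\mp\omega_j$.

**The operator is Fredholm of index zero.** The operator $\mathcal A(0)$ has zero diagonal, and its off-diagonal entries are Poisson convolutions up to sign. So $\|A_\mu\mathcal A(0)\|<1$.

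For $f\in C_c^\infty\cap\mathcal O$, the kernel of $\mathcal A(f)-\mathcal A(0)$ is $O((1+|x-x'|)^{-1})$. It vanishes unless $x$ or $x'$ lies in $\operatorname{supp}f$. Hence this operator is Hilbert–Schmidt. By fact 1, $\mathcal A(f)-\mathcal A(0)$ is compact for every $f\in\mathcal O$, which proves the claim.

**Its range is dense.** Given $g\in E_1$, put $W=\mathcal R_K(\rho\nabla\mathcal Eg)$, with $K$ associated with $f$. Define $v$ from $W$ by (4.1). This field is solenoidal, curl-free in each layer, and vanishes at infinity. The horizontal component of the gradient $KW+\rho\nabla\mathcal Eg$ has no jump at $y=h_j$. By (4.2),
$$(\mu_-v_--\mu_+v_+)\cdot(1,f_j')=-\gamma_jg_j'.$$

Set $\omega_j=\frac12(v_--v_+)\cdot(1,f_j')\in H^{r-1}$. Then $v-v[\omega]$ is continuous across the interfaces. It is therefore divergence-free and curl-free in $\mathbb R^2$, and it vanishes at infinity. Liouville's theorem gives $v=v[\omega]$. By fact 3,
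$$\big((1-A_\mu\mathcal A(f))\omega\big)_j=-\frac{\gamma_j}{\mu_{j-1}+\mu_j}\,g_j'.$$
These right-hand sides are dense in $L^2(\mathbb R)^2$.

A Fredholm operator of index zero with dense range is invertible. By fact 2, $\mathcal U_r=\mathcal O$. $\square$

## References

[AM] H. Abels, B.-V. Matioc, *Well-posedness of the Muskat problem in subcritical $L_p$-Sobolev spaces*, European J. Appl. Math. 33 (2022).

[AMW] H. Abels, B.-V. Matioc, C. Walker, *Well-posedness of the gravity-driven Muskat problem in the critical Besov space $B^{1+1/p}_{p,1}(\mathbb R)$*, arXiv:2612.15014.

[AN] T. Alazard, Q.-H. Nguyen, *Endpoint Sobolev theory for the Muskat equation*, Comm. Math. Phys. 397 (2023).

[An] S. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).

[BM] J. Bierler, B.-V. Matioc, *The multiphase Muskat problem with general viscosities in two dimensions*, arXiv:2202.12004.

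[BM1] J. Bierler, B.-V. Matioc, *The multiphase Muskat problem with equal viscosities in two dimensions*, Interfaces Free Bound. 24 (2022).

[CG] D. Córdoba, F. Gancedo, *Absence of squirt singularities for the multi-phase Muskat problem*, Comm. Math. Phys. 299 (2010).

[CZ] Á. Castro, L. Zou, *Three-phase Muskat problem: uniform lifespan with respect to the width of the strip between interfaces*, arXiv:2503.22662.

[DK] H. Dong, D. Kim, *Elliptic equations in divergence form with partially BMO coefficients*, Arch. Ration. Mech. Anal. 196 (2010); arXiv:0810.4716.

[GGPS] F. Gancedo, E. García-Juárez, N. Patel, R. M. Strain, *On the Muskat problem with viscosity jump: global in time results*, Adv. Math. 345 (2019).

[L] A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems*, Birkhäuser, 1995.

[MP] B.-V. Matioc, G. Prokert, *The $N$-dimensional gravity driven Muskat problem*, arXiv:2602.09786.

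[N] H. Q. Nguyen, *Global solutions for the Muskat problem in the scaling invariant Besov space $\dot B^1_{\infty,1}$*, arXiv:2103.14535.

[NP] H. Q. Nguyen, B. Pausader, *A paradifferential approach for well-posedness of the Muskat problem*, Arch. Ration. Mech. Anal. 237 (2020).

[RS] T. Runst, W. Sickel, *Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations*, de Gruyter, 1996.

[Sc] M. E. Schonbek, *$L^2$ decay for weak solutions of the Navier–Stokes equations*, Arch. Ration. Mech. Anal. 88 (1985).

[Sh] J. Shi, *Regularity of solutions to the Muskat equation*, Arch. Ration. Mech. Anal. 247 (2023).

[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[T] H. Triebel, *Theory of Function Spaces*, Birkhäuser, 1983.

[U] A. Uchiyama, *On the compactness of operators of Hankel type*, Tôhoku Math. J. 30 (1978).

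[W] Z. Wang, *Global in time estimates for multi-phase Muskat problem*, arXiv:2604.12785.
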